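# A short proof of supercritical sharpness of percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diskin, Easo, Radhakrishnan, Sudakov and Tassion proved sharp tail bounds for finite clusters in supercritical percolation on every infinite transitive graph. We give a much shorter proof of their theorem at full strength. Their adaptive exploration, with its seeds and three percolation layers, is replaced by the choice of one maximal deterministic set of vertices. The only percolation result we quote is Harris's inequality. The bound on the radius no longer needs the theorems of Gromov and Trofimov.

## 1. Introduction

Let $G=(V,E)$ be an infinite, connected, locally finite, vertex-transitive graph of degree $d$, and fix $o\in V$. Write $B_r(x)$ for the ball of radius $r$ about $x$, and $B_r=B_r(o)$. Write $\partial W$ for the set of edges with exactly one endpoint in $W$. For $n\ge1$ and finite $C\subset V$, put
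$$\Phi(n)=\min\{|\partial W|: n\le |W|<\infty\},\qquad \Phi(C)=\min\{|\partial W|: C\subset W,\ |W|<\infty\}.$$
Let $\mathrm P_p$ be Bernoulli bond percolation on $G$, with critical point $p_c$. Let $\mathcal C_S$ be the set of vertices joined to $S$ by open paths.

**Theorem 1** ([6, Theorems 1 and 2]). *For every $p>p_c$ there is $c>0$ such that, for all $n\ge 1$ and all finite $S\subset V$:*

(a) $\mathrm P_p(S\nleftrightarrow\infty,\ \Phi(\mathcal C_S)\ge n)\le e^{-cn}$;

(b) $\mathrm P_p(n\le|\mathcal C_o|<\infty)\le e^{-c\Phi(n)}$;

(c) $\mathrm P_p(o\leftrightarrow\partial B_n,\ o\nleftrightarrow\infty)\le e^{-cn}$.

### Previous results

On hypercubic lattices, (b) and (c) follow from the slab theorem of Grimmett and Marstrand [9], together with work of Kesten and Zhang [14] and of Chayes, Chayes and Newman [2]. Hermon and Hutchcroft [11] treated nonamenable graphs. Contreras, Martineau and Tassion [3] treated graphs of polynomial growth.

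The general theorem is due to Diskin, Easo, Radhakrishnan, Sudakov and Tassion [6], and theirs is the only earlier proof I know of. Its core, [6, Proposition 2.1], is proved through six lemmas. After a reduction to finite volume, an adaptive exploration of three independent percolations repeatedly finds disjoint "mid-balls", searches them for a fully open seed, grows the seed, and attaches it by sprinkling. One must track throughout what has been revealed in each layer. Part (c) also uses the structure theorems of Gromov and Trofimov.

### What is new

The main contribution is the direct proof of Proposition 2 below, which replaces that core. It works at a single parameter and in infinite volume, with no exploration, seeds or sprinkling.

We must show that the infinite cluster outside a finite set $C$ is not too unlikely to touch $C$ many times. To do this we require a deterministic set of vertices to be connected to infinity. Adding a "midpoint" to this set costs a fixed factor in probability. If the midpoint is far from $C$, it gains an arbitrarily large expected number of touches. So we add far midpoints until none is left. At that point a whole cutset lies near $C$, which forces order $\Phi(C)$ expected touches.

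Sections 2 and 3 contain the complete proof of (a) and (b). Section 4 deduces (c) by elementary counting.

### Credit for ideas

Counting touches and then sprinkling is the strategy of Hutchcroft [12], also used in [6]. Lemma 3 is an exponential-moment form of [12, Proposition 2.1]. Creating touches from midpoints is an idea of [6]. Maximal chains of midpoints, combined with Harris's inequality, were used by Easo, Severo and Tassion [8] to count cutsets. The new observation is that a far midpoint more than pays for itself, so it need not succeed with probability close to one. The sources for Section 4 are given there.

We use **Harris's inequality** [10]: bounded increasing measurable functions $f,g$ of the configuration satisfy $\mathrm E_p[fg]\ge \mathrm E_p[f]\,\mathrm E_p[g]$.

## 2. Many touches

Let $C\subset V$ be finite. For $v\notin C$, let $K_v$ be the open cluster of $v$ in the subgraph induced by $V\setminus C$. For $e\in\partial C$, let $e^+$ be the endpoint of $e$ outside $C$. Call $e$ a *touch* if $K_{e^+}$ is infinite, whether or not $e$ is open. Let $\Psi(C)$ be the number of touches.

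**Proposition 2.** *Let $q\in(0,1)$ satisfy $\theta:=\mathrm P_q(o\leftrightarrow\infty)>0$, and let $\lambda>0$. There is $c>0$ such that, for every finite $C\subset V$,*
$$\mathrm E_q\big[e^{2\lambda\Psi(C)}\big]\ge e^{c\,\Phi(C)}.$$

*Proof.* Write $\mathrm P=\mathrm P_q$ and $a=q\theta/2$. The function $\tau(r)=\mathrm P(r\le|\mathcal C_o|<\infty)$ decreases to $0$. So we can choose positive integers $m$, and then $r$, such that
$$a\,e^{\lambda m\theta/4}\ge1,\qquad (1-q)^{-m}\tau(r)\le\theta/4. \tag{1}$$
These constants do not depend on $C$. Fix $C$, which we may assume nonempty. For $v\notin C$, let $N_v$ be the number of edges of $G$ between $K_v$ and $C$.

**Step 1. A cluster that reaches $C$ from far away is adjacent to it many times.** We claim that, for $v\notin C$ and $k\ge1$,
$$\mathrm P\big(|K_v|=\infty\text{ or }N_v>k\big)\ \ge\ \theta-(1-q)^{-k}\,\tau(\operatorname{dist}(v,C)). \tag{2}$$
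If $v\leftrightarrow\infty$ in $G$ but the event in (2) fails, then the event
$$H=\{|K_v|<\infty,\ 1\le N_v\le k\}$$
occurs. On $H$ we have $|K_v|\ge \operatorname{dist}(v,C)$. Condition on a configuration of the edges not meeting $C$ for which $H$ occurs. The $N_v$ edges between $K_v$ and $C$ are then all closed with probability at least $(1-q)^k$, in which case $\mathcal C_v=K_v$. Hence $(1-q)^k\,\mathrm P(H)\le\tau(\operatorname{dist}(v,C))$, which gives (2).

**Step 2. Wiring a set to infinity.** Let $X\subset V\setminus C$ be finite. Call $v\notin C$ *$X$-wired* if $K_v$ is infinite or meets $X$. Define
$$h_X(v)=\mathrm P(v\text{ is $X$-wired}),\qquad \Psi_X=|\{e\in\partial C: e^+\text{ is $X$-wired}\}|.$$
Let $A_X$ be the event that $K_x$ is infinite for every $x\in X$. Both $A_X$ and $\Psi_X$ are increasing, and $\Psi_X=\Psi(C)$ on $A_X$. Call $X$ *good* if
$$\mathrm P(A_X)\ge a^{|X|}\qquad\text{and}\qquad \mathrm E\Psi_X\ge \frac{m\theta}{4}\,|X|.$$
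By (1), a good set satisfies $\mathrm P(A_X)\,e^{\lambda \mathrm E\Psi_X}\ge1$. So, by the inequalities of Harris and Jensen,
$$\mathrm E\big[e^{2\lambda\Psi(C)}\big]\ \ge\ \mathrm E\big[\mathbf 1_{A_X}e^{2\lambda\Psi_X}\big]\ \ge\ \mathrm P(A_X)\,e^{2\lambda\mathrm E\Psi_X}\ \ge\ e^{\lambda \mathrm E\Psi_X}. \tag{3}$$
The empty set is good, and good sets have bounded size because $\Psi_X\le|\partial C|$. Fix a good set $X$ of maximum size, and write $h=h_X$. It remains to bound $\mathrm E\Psi_X$ from below.

**Step 3. All midpoints are near $C$.** Call $v\notin C$ a *midpoint* if $a\le h(v)\le\theta/2$. Suppose that some midpoint $v$ has $\operatorname{dist}(v,C)>r$. Then $v\notin X$, since $h=1$ on $X$.

If $A_X$ occurs and $v$ is $X$-wired, then $A_{X\cup\{v\}}$ occurs. By Harris's inequality,
$$\mathrm P(A_{X\cup\{v\}})\ge a\,\mathrm P(A_X).$$
By (1) and (2), with probability at least $3\theta/4$ either $K_v$ is infinite or $N_v>m$. Since $h(v)\le\theta/2$, with probability at least $\theta/4$ the vertex $v$ is not $X$-wired and $N_v>m$. Therefore
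$$\mathrm E\Psi_{X\cup\{v\}}-\mathrm E\Psi_X=\mathrm E\big[N_v\,\mathbf 1\{v\text{ is not $X$-wired}\}\big]\ge \frac{m\theta}{4}.$$
Thus $X\cup\{v\}$ is good, contradicting maximality. So every midpoint is within distance $r$ of $C$.

**Step 4. A cutset near $C$.** By Harris's inequality,
$$h(u)\ge q\,h(v)\qquad\text{for adjacent }u,v\notin C. \tag{4}$$
Let $W=C\cup\{v\notin C: h(v)<a\}$. Taking $k=|\partial C|$ in (2) shows that $h(v)\ge \mathrm P(|K_v|=\infty)\ge a$ for all $v$ far enough from $C$. So $W$ is finite, and $|\partial W|\ge\Phi(C)$.

Consider an edge $uv\in\partial W$ with $v\notin W$, so that $h(v)\ge a$. Either $u\in C$, or (4) gives $h(v)\le h(u)/q<\theta/2$ and $v$ is a midpoint. In both cases $\operatorname{dist}(v,C)\le r$.

Assign to $uv$ the last edge $e\in\partial C$ of a shortest path from $v$ to $C$. Applying (4) along this path gives $h(e^+)\ge aq^r$. Since $v\in B_r(e^+)$, each $e$ is assigned to at most $d|B_r|$ edges. Hence
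$$\mathrm E\Psi_X=\sum_{e\in\partial C}h(e^+)\ \ge\ \frac{aq^r}{d|B_r|}\,\Phi(C).$$
By (3), the proposition holds with $c=\lambda aq^r/(d|B_r|)$. ∎

## 3. Proof of (a) and (b)

**Lemma 3.** *For $0<q<p<1$ and finite $S\subset V$,*
$$\sum_{C\text{ finite}}\mathrm P_p(\mathcal C_S=C)\ \mathrm E_q\Big[\Big(\frac{1-q}{1-p}\Big)^{\Psi(C)}\Big]\le1 .$$

*Proof.* We show that the summands are probabilities of disjoint events. Give the edges independent uniform labels in $[0,1]$, and call an edge *$s$-open* if its label is at most $s$. Let $I$ be the set of vertices in infinite $q$-open clusters. Call an edge *usable* if it is $q$-open, or if it is $p$-open and has no endpoint in $I$. Let $\mathcal D$ be the set of vertices joined to $S$ by usable paths.

Fix a finite $C\supset S$, and let $T\subset\partial C$ be its set of touches in the $q$-open configuration. We claim that $\mathcal D=C$ if and only if both of the following hold:

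(i) every vertex of $C$ is joined to $S$ by a $p$-open path inside $C$;

(ii) all edges of $T$ are $q$-closed, and all edges of $\partial C\setminus T$ are $p$-closed.

Each of $\mathcal D=C$ and (ii) forces all of $\partial C$ to be $q$-closed, so we may assume this. Then $I\cap C=\varnothing$, and an edge of $\partial C$ has an endpoint in $I$ exactly when it lies in $T$. So the edges of $T$ are unusable, and every other edge meeting $C$ is usable exactly when it is $p$-open. The claim follows.

The event (i), the set $T$, and the labels on $\partial C$ depend on disjoint sets of edges. Also $\mathrm P_p(\mathcal C_S=C)=\mathbb P(\text{(i)})\,(1-p)^{|\partial C|}$. Therefore
$$\mathbb P(\mathcal D=C)=\mathbb P(\text{(i)})\ \mathbb E\big[(1-q)^{|T|}(1-p)^{|\partial C|-|T|}\big]=\mathrm P_p(\mathcal C_S=C)\ \mathrm E_q\Big[\Big(\frac{1-q}{1-p}\Big)^{\Psi(C)}\Big].$$
Sum over $C$. ∎

*Proof of Theorem 1(a) and (b).* For $p=1$ all three events in the theorem have probability zero, so let $p_c<q<p<1$. Define $\lambda>0$ by $e^{2\lambda}=(1-q)/(1-p)$. Proposition 2 and Lemma 3 give $c>0$ such that, for every finite $S$,
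$$\sum_{C\text{ finite}}\mathrm P_p(\mathcal C_S=C)\,e^{c\Phi(C)}\le1 .$$
Markov's inequality gives (a), for every real $n>0$. Part (b) follows by taking $S=\{o\}$, since $n\le|C|<\infty$ implies $\Phi(C)\ge\Phi(n)$. ∎

## 4. Proof of (c)

If $p_c=1$ there is nothing to prove, so assume $p_c<1$. As in [6], it suffices to show that a set of large radius has a large boundary.

We first need a known growth bound; see DeVos and Mohar [5] for quadratic growth of transitive graphs. For completeness we include a proof. It adapts the word-counting argument for groups that goes back to Justin [13], and uses a pigeonhole step of Morse and Hedlund [15].

**Lemma 4.** *If $p_c<1$, then $|B_r|\ge(r+1)^2/2$ for every integer $r\ge0$.*

*Proof.* Choose automorphisms $\sigma_1,\dots,\sigma_d$ taking $o$ to its $d$ neighbours. For a word $w=w_1\cdots w_N$ in the letters $1,\dots,d$, put $[w]=\sigma_{w_1}\circ\cdots\circ\sigma_{w_N}(o)$. The neighbours of $[w]$ are $[w1],\dots,[wd]$, so any walk from $[w]$ can be followed by appending letters to $w$. Order words by length, and then lexicographically. The *name* of a vertex $v$ is the first word $w$ with $[w]=v$. Its length is $\operatorname{dist}(o,v)$.

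Every block $y$ of consecutive letters in a name $xyz$ is itself a name. Otherwise $[y']=[y]$ for some earlier word $y'$. Then $[xy']=[xy]$, so $[xy'z']=[xyz]$ for some word $z'$ of the same length as $z$. But $xy'z'$ is earlier than $xyz$, a contradiction.

It suffices to show that for each $n\ge1$ there are at least $n+1$ names of length $n$. Suppose that for some $n$ there are at most $n$. Let $w$ be any name of length $N\ge n$, and for $0\le k\le n$ put
$$F_k=\{w_i\cdots w_{i+k-1}:1\le i\le N-n+1\}.$$
Deleting the last letter maps $F_{k+1}$ onto $F_k$. Since $|F_0|=1$ and $|F_n|\le n$, this map is a bijection for some $k<n$. So there is a function $f:\{1,\dots,d\}^k\to\{1,\dots,d\}$ with
$$w_{i+k}=f(w_i,\dots,w_{i+k-1})\qquad(1\le i\le N-n+1).$$
Given $N$, the word $w$ is thus determined by $k$, $f$, and its first and last $n$ letters. Hence the number of vertices at distance $N$ from $o$ is bounded in $N$.

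The disjoint cutsets $\partial B_N$ therefore have bounded size. For every $p<1$, almost surely one of them is entirely closed. This contradicts $p_c<1$. ∎

The next lemma plays the role of [6, Proposition 6.1], and like it ends with a covering argument. The counting of geodesics is the standard method of Babai and Szegedy [1] and of Coulhon and Saloff-Coste [4].

**Lemma 5.** *If $p_c<1$, there is $\delta>0$ such that $|\partial W|\ge\delta n$ for every finite $W\subset V$ on which $\operatorname{dist}(o,\cdot)$ takes at least $n$ values.*

*Proof.* Since $|W|\ge n$, this is immediate if $|\partial F|/|F|$ is bounded away from zero over finite nonempty sets $F$. So assume that its infimum is $0$.

For each ordered pair of vertices $(y,z)$, let $\gamma_{yz}$ be a uniformly random shortest path from $y$ to $z$. By transitivity,
$$t_r=\sum_{y,z:\ \operatorname{dist}(y,z)\le r}\mathbb P(v\in\gamma_{yz})$$
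does not depend on the vertex $v$. Sum this over $v\in F$. Each path contributes at most $r+1$, and contributes nothing unless $y$ is within distance $r$ of $F$. So
$$t_r|F|\le(r+1)\,|B_r|\,\big(|F|+|B_r||\partial F|\big).$$
Letting $|\partial F|/|F|\to0$ gives $t_r\le(r+1)|B_r|$.

Let $W^-$ be the set of vertices of $W$ with a neighbour outside $W$. For $x\in W$, let $r=r(x)$ be the largest integer $r\ge0$ with $|W\cap B_r(x)|\ge(r+1)^2/16$. By maximality and Lemma 4,
$$|W\cap B_{2r+1}(x)|<(r+1)^2/4\le|B_r|/2 .$$
So for every $y\in W\cap B_r(x)$, at least half of the vertices $z\in B_r(y)$ lie outside $W$. For each such pair, $\gamma_{yz}$ meets $W^-\cap B_{2r}(x)$. Hence
$$|W^-\cap B_{2r}(x)|\ \ge\ \frac1{t_r}\cdot\frac{(r+1)^2}{16}\cdot\frac{|B_r|}{2}\ \ge\ \frac{r+1}{32}. \tag{5}$$

Go through the balls $B_{2r(x)}(x)$, $x\in W$, in order of decreasing radius, keeping each one that is disjoint from those already kept. Call the kept balls $B_{2r_i}(x_i)$. The balls $B_{4r_i}(x_i)$ cover $W$, and $\operatorname{dist}(o,\cdot)$ takes at most $8r_i+1$ values on the $i$th of them. By (5) and disjointness,
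$$n\le\sum_i(8r_i+1)\le256\,|W^-|\le256\,|\partial W|.$$
So we may take $\delta=1/256$ in this case. ∎

*Proof of Theorem 1(c).* On the event in (c), the cluster $\mathcal C_o$ is finite and contains a vertex at each distance $0,\dots,n$ from $o$. The same holds for every finite $W\supset\mathcal C_o$, so $\Phi(\mathcal C_o)\ge\delta n$ by Lemma 5. By (a), which we proved for all real thresholds, the event has probability at most $e^{-c\delta n}$. Replacing $c$ by $\min(c,c\delta)$ completes the proof of Theorem 1. ∎

**Remark.** The intermediate estimate [6, Proposition 2.1], which has since been applied in [7], can also be recovered. A finite set $S$ is disconnected from infinity exactly when all its touches are closed. So for $p_c<p<1$, part (a) gives $\mathrm E_p[(1-p)^{\Psi(S)}]\le e^{-c\Phi(S)}$, and hence
$$\mathrm P_p(\Psi(S)<t)\le(1-p)^{-t}e^{-c\Phi(S)}.$$
Given $\varepsilon\in(0,1]$, there is $c'>0$ such that the right side is at most $\varepsilon$ whenever $1\le t\le c'\Phi(S)$. For such $t$ we get $\mathrm P_p(\Psi(S)\ge t)\ge1-\varepsilon\ge(1-\varepsilon)^t$.
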